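# Regular and Stable Black Strings for an Anti-de Sitter Brane in Scalar-Tensor Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study black strings in a five-dimensional scalar-tensor theory with a single Schwarzschild–anti-de Sitter brane. For a conformally coupled scalar field with an elementary potential, we find exact solutions with an infinite fifth dimension and a finite Planck mass, whose Jordan-frame curvature is bounded outside the horizon. We then determine analytically the mode stability of these and of the previously known solutions, including all multipoles. Under a convexity condition on the brane potential, a string is stable if and only if its Kaluza-Klein gap is at least the mass set by the Euclidean negative mode of the black hole. The known solutions are thus stable exactly when $|\Lambda|r_h^2\ge1$, while the new ones are stable whenever $|\Lambda|r_h^2\ge4/5$. The new solutions have the largest gap compatible with a non-increasing warp factor and an infinite fifth dimension.

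## 1 Introduction

In four dimensions, the Schwarzschild black hole is stable and hides its singularity behind a horizon. Its simplest higher-dimensional relative, the black string, may lose both properties. In the Randall-Sundrum model [1], the string develops a naked singularity far from the brane [2] and suffers from the Gregory-Laflamme instability [3].

A non-minimally coupled bulk scalar field admits many more black strings [4,5]. For an anti-de Sitter brane, Nakas, Pappas and Kanti [5] obtained two solutions with a regular scalar field, a positive coupling function and a finite Planck mass. Both are singular at the boundary of the fifth dimension. Their stability was left open, and an instability was expected.

Gaps in the Kaluza-Klein spectrum are known to help. Hirayama and Kang [6] found numerically that large anti-de Sitter strings have no unstable s-wave. Such cosh-warped strings avoid the bulk singularity [6,7], but an infinite fifth dimension then carries no normalisable massless graviton. Recently, Fichet, Megías, Quirós and Yamanaki [8] obtained gapped backgrounds for a flat brane, and inferred their stability from the numerical results of [3]. Those that localise gravity have a curvature singularity.

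The threshold of the instability has been linked [9] to the negative mode of the Euclidean black hole [10]. The existence of the instability was proved in [11,12]. The non-spherical perturbations have been examined numerically [13], and the massive spin-2 equations have lately been separated on the Kerr background [14]. To our knowledge, there is no proof that excludes growing modes of every multipole for any of these strings.

In this work, we first remove the boundary singularity of [5], within the same class of theories and with the Lagrangian given in closed form. We then prove a necessary and sufficient condition for mode stability, which covers both our solutions and those of [5]. Its main ingredient is that a massive graviton on Schwarzschild–anti-de Sitter space has a growing mode only in the s-wave, and exactly below the Euclidean threshold. Finally, we show that the range of stability of our solutions cannot be enlarged.

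The paper is arranged as follows. Section 2 sets up the theory, and Sec. 3 presents the new solutions. In Sec. 4, we decompose the perturbations and bound the mass gap. Section 5 contains the stability analysis, and we conclude in Sec. 6. Two calculations are given in the appendices.

## 2 The Theoretical Framework

We use the action of [5], with $\kappa_5^2$ absorbed in $f>0$ and the bulk cosmological constant absorbed in $V_B$:

$$S=\int d^5x\sqrt{-g^{(5)}}\Big[\frac{f(\Phi)}2R-\frac12(\partial\Phi)^2-V_B(\Phi)\Big]-\int_{y=0}d^4x\sqrt{-g^{(br)}}\,[\sigma+V_b(\Phi)].\tag{2.1}$$

We assume a $\mathbf Z_2$ symmetry and work at $y\ge0$. The line-element is

$$ds^2=e^{2A}g+dy^2=e^{2A}(g+dz^2),\qquad g=-Fdt^2+\frac{dr^2}F+r^2d\omega^2,\qquad F=1-\frac{2M}r-\frac{\Lambda r^2}3,\tag{2.2}$$

with $A(0)=0$, $M>0$ and $\Lambda<0$. The horizon lies at $r=r_h$ and has surface gravity $\kappa$.

It is convenient to calculate with the Einstein-frame metric $f^{2/3}ds^2=b^2(g+dz^2)$, where $b=e^B=f^{1/3}e^A$. The canonical field $\phi$ and its bulk and brane potentials are given by

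$$\Big(\frac{d\phi}{d\Phi}\Big)^2=\frac1f+\frac43\Big(\frac{\partial_\Phi f}f\Big)^2,\qquad V=f^{-5/3}V_B,\qquad U=f^{-4/3}(\sigma+V_b).\tag{2.3}$$

In Secs. 2–4, a prime denotes $\partial_z$. The independent field equations are

$$\phi'^2=3(B'^2-B'')+|\Lambda|,\qquad b^2V=-\tfrac32\big(B''+3B'^2+|\Lambda|\big),\tag{2.4}$$

and the junction conditions at $z=0^+$ are

$$U=-6B'/b,\qquad \partial_\phi U=2\phi'/b.\tag{2.5}$$

The original scalar field is recovered from

$$\Phi'^2=f\big[\phi'^2-12(B'-A')^2\big],\tag{2.6}$$

and the effective gravitational constant from $1/\kappa_4^2=2\int b^3dz$.

We call a background *admissible* if $z$ ranges over $[0,\infty)$, $\int b^3dz<\infty$, $\inf\phi'^2>0$, and $B'$, $\phi'$ and all their derivatives are bounded. The solutions of [5] have $e^A=(1+kz)^{-1}$, with $f$ proportional to a negative power of $1+kz$ or to $\exp[-\mu^2(1+kz)^{2/3}]$. Both are admissible, and both have $B'\to0$ at infinity.

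We shall also need the brane parameter

$$\gamma=\Big[\tfrac12\,b\,\partial_\phi^2U-\frac{\phi''}{\phi'}+B'\Big]_{z=0}.\tag{2.7}$$

Equations (2.5) leave $\partial_\phi^2U$ free, so $\gamma\ge0$ can be arranged for any background. This is the familiar condition for a healthy radion [15].

## 3 The Conformally Coupled Case

### 3.1 The bulk solution

We choose the five-dimensional conformal coupling,

$$f=f_0-\tfrac3{16}\Phi^2=f_0(1-\hat\Phi^2),\qquad \hat\Phi=\Phi\sqrt{3/(16f_0)},\tag{3.1}$$

and, for $|\hat\Phi|<1$, the negative potential

$$V_B=-\tfrac32k^2f\Big[3(1+\hat\Phi)^{4/3}+3(1-\hat\Phi)^{4/3}-2(1-\hat\Phi^2)^{2/3}\Big].\tag{3.2}$$

Writing $\hat\Phi=\tanh(3x/2)$, Eq. (2.3) gives

$$\phi=2\sqrt3\,x,\qquad V=-6k^2f_0^{-2/3}(1+3\sinh^2x).$$

Let $\beta=\sqrt{|\Lambda|}/3$ and $x_0>0$. Both equations (2.4) are solved by

$$x=x_0+\beta z,\qquad b=\frac{f_0^{1/3}\beta}{k\sinh x},\tag{3.3}$$

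as follows at once from $B'=-\beta\coth x$ and $B''=\beta^2/\sinh^2x$. In the original frame, the solution reads

$$e^A=\frac\beta k\,\frac{\cosh^{2/3}(3x/2)}{\sinh x},\qquad \Phi=\sqrt{\frac{16f_0}3}\,\tanh\frac{3x}2,\qquad f=\frac{f_0}{\cosh^2(3x/2)}.\tag{3.4}$$

The normalisation $A(0)=0$ determines $\Lambda$ in terms of $x_0$. As $x_0$ varies, $|\Lambda|$ takes every value in $(0,\,9\cdot2^{-2/3}k^2)$.

The scalar field is bounded and monotonic, and $f$ is positive and decays exponentially. Since $A'=\beta[\tanh(3x/2)-\coth x]<0$, the warp factor decreases. For $x_0\to0$ it tends to the Randall-Sundrum form $e^A=e^{-ky}$. At any fixed $x_0$, however, it levels off at

$$e^{A(\infty)}=2^{1/3}\beta/k>0.\tag{3.5}$$

The fifth dimension is therefore infinite. The Kretschmann invariant is

$$R_{MNKL}R^{MNKL}=16\big[\partial_y^2A+(\partial_yA)^2\big]^2+24\Big[(\partial_yA)^2-\frac\Lambda3e^{-2A}\Big]^2+\frac{48M^2e^{-4A}}{r^6}.\tag{3.6}$$

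It is bounded throughout the bulk for $r\ge r_h$, and so is every curvature component in the static orthonormal frame. Geodesics obey $\dot y^2=c_1e^{-2A}+c_2$, so none reaches $y=\infty$ at a finite affine parameter. The energy-momentum tensor $fG^M{}_N$ decays like $f$ and is localised near the brane.

These statements concern the Jordan-frame metric (2.2), which is the one found to be singular in [5]. The Einstein-frame Weyl invariant $48M^2/(b^4r^6)$ is unbounded on every admissible background, ours included, because $\int b^3dz<\infty$.

### 3.2 Junction conditions and effective theory

The conditions (2.5) become $U=6kf_0^{-1/3}\cosh x_0$ and $\partial_xU=24kf_0^{-1/3}\sinh x_0$. They are satisfied by

$$\sigma+V_b=f^{4/3}\Big[6kf_0^{-1/3}(4\cosh x-3\cosh x_0)+12c\,(x-x_0)^2\Big],\qquad c\ge0,\tag{3.7}$$

where $x=\frac23\,\mathrm{artanh}\,\hat\Phi$. The energy density of the brane is positive, and $\gamma=c\,b(0)\ge0$.

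The effective gravitational constant is

$$\frac1{\kappa_4^2}=\frac{f_0\beta^2}{k^3}\Big[\frac{\cosh x_0}{\sinh^2x_0}+\ln\tanh\frac{x_0}2\Big].\tag{3.8}$$

It is finite, and it tends to the Randall-Sundrum value $f_0/k$ as $x_0\to0$.

## 4 The Kaluza-Klein Spectrum

### 4.1 Decomposition of the perturbations

Consider any admissible background. In coordinates that keep the brane at $z=0$, the general perturbation of the Einstein-frame fields is

$$b^2\Big\{[(1+2\Psi)g_{\mu\nu}+h_{\mu\nu}]dx^\mu dx^\nu+2\mathcal A_\mu dx^\mu dz+(1-4\Psi)dz^2\Big\},\qquad\delta\phi=\chi.\tag{4.1}$$

We require these fields and their derivatives to lie in $L^2(b^3dz)$, the norm of their kinetic terms.

A shift $z\to z+\epsilon$ changes the combination $\phi'\chi+3b^{-2}(b^2\Psi)'$ by

$$-\tfrac32\big[b^{-3}(b^3\epsilon)'\big]'+|\Lambda|\epsilon .$$

With $\epsilon|_{z=0}=0$, this operator is strictly positive on $L^2(b^3dz)$ and hence invertible. We may therefore impose

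$$\phi'\chi=-3b^{-2}(b^2\Psi)'.\tag{4.2}$$

By Eqs. (2.4), (2.5) and (4.2), $\Psi$ and $\chi$ then cancel from the $(\mu\nu)$ and $(\mu z)$ equations and from the Israel condition.

Let $\mathcal E$ be the linearisation of $G_{\mu\nu}+\Lambda g_{\mu\nu}$ about $g$, and set $\mathcal K=h'-\mathcal L_{\mathcal A}g$. The three equations just mentioned become

$$2\mathcal Eh=b^{-3}\big[b^3(\mathcal K-g\,\mathrm{tr}\,\mathcal K)\big]',\qquad\mathrm{div}(\mathcal K-g\,\mathrm{tr}\,\mathcal K)=0,\qquad\mathcal K|_{z=0}=0.\tag{4.3}$$

We expand $h$ in the generalised eigenfunctions of

$$-b^{-3}(b^3\psi_m')'=m^2\psi_m,\qquad\psi_m'(0)=0,\tag{4.4}$$

and $\mathcal A$ in their derivatives $\psi_m'$. The latter are complete because $b^{-3}$ is not normalisable. Each combination $H=h_m-\mathcal L_{\mathcal A_m}g$ obeys the Fierz-Pauli equation

$$2\mathcal EH+m^2(H-g\,\mathrm{tr}H)=0.\tag{4.5}$$

The constant eigenfunction gives the massless graviton. For $m>0$, the divergence and trace of (4.5) show that $H$ is transverse and traceless.

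The tensor $h$ enters the $(zz)$ equation only through $\mathrm{tr}\,\mathcal K$ and the linearised scalar curvature $\delta R[h]$, and both now vanish. With $\mathcal D=\Box-\frac43|\Lambda|$, that equation and the scalar junction condition read

$$\mathcal D\Psi=\Theta\equiv\frac23\phi'^2\Psi+\frac{\phi'^2}{3b}\Big(\frac{b\chi}{\phi'}\Big)',\qquad(3\Theta-\gamma\phi'\chi)|_{z=0}=0.\tag{4.6}$$

For any other pair $(\chi_1,\Psi_1)$ obeying (4.2), one integration by parts gives

$$\int b^3\big(\bar\chi_1\mathcal D\chi+6\bar\Psi_1\mathcal D\Psi\big)dz=\gamma\,b^3\bar\chi_1\chi\big|_{z=0}+9\int\frac{b^3\,\bar\Theta_1\Theta}{\phi'^2}\,dz.\tag{4.7}$$

For $\gamma\ge0$, the right-hand side is a closed, non-negative Hermitian form. The scalar sector thus consists of Klein-Gordon fields with squared masses at least $\frac43|\Lambda|$.

### 4.2 The largest possible mass gap

Let $m_1^2$ be the infimum of the non-zero spectrum of (4.4). This spectrum coincides with that of the partner operator $-\partial_z^2+\frac94B'^2-\frac32B''$ with a Dirichlet condition. For the solution (3.3), the partner potential is $\frac94\beta^2+\frac34\beta^2/\sinh^2x$, so $m_1^2\ge|\Lambda|/4$.

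Now take any admissible background with a real field $\Phi$, $A'\le0$ and $\int e^Adz=\infty$. We use units with $|\Lambda|=3$ and write $B'=-\sinh\theta$. Equations (2.4) and (2.6) give

$$4(\sinh\theta+A')^2\le\cosh^2\theta+\theta'\cosh\theta\le\big(\cosh\theta+\tfrac12\theta'\big)^2.$$

The first inequality also shows that $\cosh\theta+\frac12\theta'>0$. Taking square roots, we obtain

$$(\theta-4A)'\ge4|\sinh\theta|-2\cosh\theta.\tag{4.8}$$

The right-hand side is positive, increasing in $|\theta|$ and exponentially growing for $|\theta|>\theta_*$, where $\sinh\theta_*=1/\sqrt3=\beta$.

Fix $\eta>0$. There are arbitrarily long intervals on which $4A$ drops by less than $\eta$, since otherwise $\int e^Adz$ would converge. Suppose that $\theta>\theta_*+3\eta$ at a point of such an interval. Then (4.8) forces $\theta$ to diverge to the right within a distance that depends only on $\eta$, unless the interval ends first. If $\theta<-\theta_*-3\eta$, the same happens to the left.

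Hence there are arbitrarily long intervals on which $|B'|\le\sinh(\theta_*+3\eta)$. On such an interval, take two trial functions $b^{-3/2}\varphi$ with disjoint supports and slowly varying $\varphi$. Some combination of them is orthogonal to the constants, and its Rayleigh quotient is at most $(\frac32\sup|B'|+\|\varphi'\|/\|\varphi\|)^2$. Letting the length diverge and then $\eta\to0$, we find

$$m_1^2\le|\Lambda|/4.\tag{4.9}$$

The solutions of Sec. 3 attain this bound. For those of [5], $B'\to0$, and the same trial functions give $m_1=0$.

## 5 The Stability Analysis

Let $v$ be the ingoing null coordinate. A *growing mode* of one of the four-dimensional fields above is a solution with the following properties:

- It is proportional to $e^{\Omega v}$ with $\mathrm{Re}\,\Omega>0$, and has a definite multipole $\ell$.
- It is smooth on the future horizon.
- Its orthonormal components and their derivatives are $O(r^{-\delta})$ for some $\delta\in(5/2,3)$. This includes the standard fall-off $O(r^{-3})$.

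We call the string *mode stable* if no field in its discrete or continuous spectrum has a growing mode that is not pure gauge.

For a Klein-Gordon field with non-negative squared mass, multiplying by the conjugate field and integrating over a static slice gives $\Omega^2\le0$. The scalar sector is therefore stable for $\gamma\ge0$, and only Eq. (4.5) remains. Our split into kinetic and potential energy, and the use of maximal slices, follow the ideas of [11].

### 5.1 The energy identity

We write $g=-N^2dt^2+q$, where $q=d\rho^2+r^2d\omega^2$ and $\rho=0$ at the horizon. The connection and Laplacian of $q$ are $D$ and $\Delta$. Capital indices are angular, and $L=\ell(\ell+1)$.

We also denote by $g$ the smooth Euclidean metric $N^2d\tau^2+q$, and set $e^0=Nd\tau$. A Euclidean tensor is *static* if it is independent of $\tau$ and even under $\tau\to-\tau$. For such tensors we define

$$\langle h_1,h_2\rangle=\int N\sqrt q\,d^3x\;\bar h_1\!\cdot h_2,\qquad Q[h]=\langle h,2\mathcal Eh\rangle.\tag{5.1}$$

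The form $Q$ is gauge invariant and extends continuously to the Sobolev space $H^1$. On transverse-traceless (TT) tensors, $2\mathcal E$ is the Lichnerowicz operator. We set

$$m_c^2=\max\Big\{0,\ -\inf_T\frac{Q[T]}{\|T\|^2}\Big\},\tag{5.2}$$

where $T$ runs over static, spherically symmetric TT tensors in $H^1$.

We split a growing mode $H$ into a static tensor $H^E$, with $H^E_{00}=H^t{}_t$ and $H^E_{ij}=H_{ij}$, and a vector $w_i=H_{ti}/N$. In terms of $k_{ij}=(\Omega H_{ij}-\mathcal L_{Nw}q_{ij})/N$, Eq. (4.5) reads

$$2\mathcal EH^E+\frac\Omega N(k-q\,\mathrm{tr}\,k)+m^2H^E=0,\qquad D^j(k_{ij}-q_{ij}\mathrm{tr}\,k)+m^2w_i=0.\tag{5.3}$$

For $m>0$, we have in addition

$$\mathrm{tr}H^E=0,\qquad\mathrm{div}H^E=\Omega w/N,\qquad\mathrm{tr}\,k=-D\!\cdot\!w.\tag{5.4}$$

The terms of (5.3) without $m^2$ are unchanged if we subtract $\mathcal L_\Xi g$ from $H$. For $\Xi=e^{\Omega t}(\alpha N^{-1}\partial_t+\xi)$, the tensor $\mathcal L_\Xi g$ has

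$$H^E=\mathcal L_\xi g+\frac{2\Omega\alpha}Ne^0e^0,\qquad Nw=\Omega\xi-N^2D\frac\alpha N,\qquad\mathrm{tr}\,k=2(\Delta+\Lambda)\alpha.\tag{5.5}$$

The static components of $H$ may diverge at $\rho=0$, so we must control the boundary terms there. Fix $0<\varepsilon<\min(1,\mathrm{Re}\,\Omega/\kappa)$. We write $\mathcal O(\rho^s)$ for a bound on orthonormal components that is preserved by all powers of $\rho\partial_\rho$.

We shall twice solve the radial equation $(\Delta+\Lambda)u=S$, with $S=\mathcal O(\rho^{\varepsilon-1})$ at the horizon and $S=O(r^{-s})$, $0<s<3$, at infinity. Its homogeneous solutions behave as $r$ and $r^{-3}$. By the maximum principle, the decaying one obeys neither a Dirichlet nor a Neumann condition at $\rho=0$. For either condition there is thus a unique solution that is $O(r^{-s})$, and it has the form $c_0+c_1\rho+\mathcal O(\rho^{1+\varepsilon})$.

We now construct $\Xi$ in three steps.

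*(i) The horizon.* At $r=r_h$, the $(vv)$ component of (4.5) is

$$\Big(\frac L{r_h^2}+\frac{2\Omega}{r_h}+m^2\Big)H_{vv}=(\Omega-\kappa)\big(\Omega H^A{}_A-2\hat D^AH_{vA}\big),\tag{5.6}$$

where $\hat D$ is the connection of the horizon sphere. The massless version of this identity is known from [16]. The first bracket cannot vanish. We take a one-form $\Xi_vdv+\Xi_Ad\theta^A$, proportional to $e^{\Omega v}$ and supported near the horizon, with horizon values

$$2\Xi_v=\frac{\Omega H^A{}_A-2\hat D^AH_{vA}}{L/r_h^2+2\Omega/r_h+m^2},\qquad\Omega\,\Xi_A=H_{vA}-\partial_A\Xi_v.$$

At $r_h$, the $(vv)$ and $(vA)$ components of $H-\mathcal L_\Xi g$ then vanish, so all its static components are $\mathcal O(\rho^\varepsilon)$. Its angular trace there equals $2m^2\Xi_v/\Omega$.

*(ii) Maximal slicing.* We add to $\alpha$ the Dirichlet solution that makes $\mathrm{tr}\,k$ vanish for the remainder $H-\mathcal L_\Xi g$.

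*(iii) The shift.* We add to $\xi$ the vector that removes the $(ti)$ components of the remainder. This vector is $\mathcal O(\rho^{1+\varepsilon})$.

The remainder now consists of a traceless spatial tensor $J$ and a lapse term $2n\,e^0e^0$. With $\hat w=w+2D\alpha$, we have

$$H^E=J+\mathcal L_\xi g+2\Big(n+\frac{\Omega\alpha}N\Big)e^0e^0,\qquad\Omega\xi=N\hat w-D(N\alpha).\tag{5.7}$$

Near the horizon,

$$J,\ \xi_A,\ n-\mathrm{const}=\mathcal O(\rho^\varepsilon),\qquad\alpha,\ \xi_\rho=\mathcal O(\rho^{\varepsilon-1}),\qquad\partial_\rho J^A{}_A-2m^2\xi_\rho\to0.\tag{5.8}$$

The last limit restates the trace condition of step (i). At infinity, $\alpha=O(r^{-\delta})$, while $J$, $\xi$ and $n$ are $O(r^{1-\delta})$.

The first of Eqs. (5.3) becomes

$$2\mathcal E(J+2n\,e^0e^0)+\Omega^2J/N^2+m^2H^E=0,\tag{5.9}$$

whose $(00)$ component is the constraint $(2\mathcal EJ)_{00}=2m^2D\!\cdot\!\xi$. For $m>0$, Eqs. (5.4) give

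$$\mathrm{div}J+\mathrm{div}\,d\xi+2\Lambda\xi-\frac2ND(Nn)=\frac{\Omega\hat w}N,\qquad D\!\cdot\!\hat w=2|\Lambda|\alpha,\tag{5.10}$$

where $(d\xi)_{\mu\nu}=\nabla_\mu\xi_\nu-\nabla_\nu\xi_\mu$. In particular, $\hat w_\rho$ is bounded at the horizon.

We take the product of $J$ with (5.9) and of $-2m^2\xi$ with the first of Eqs. (5.10), add the two, and integrate by parts. The boundary terms are $O(\rho^\varepsilon)$ at the horizon and $O(r^{5-2\delta})$ at infinity, so they vanish. The terms containing $n$ cancel by the constraint. Using (5.7) in the term containing $\hat w$, we arrive at

$$\mathcal U[J,\xi]+\frac\Omega{\bar\Omega}\Big(|\Omega|^2\|J/N\|^2+2m^2\|\hat w\|^2+4m^2|\Lambda|\,\|\alpha\|^2\Big)=0.\tag{5.11}$$

The potential energy is defined, for a general static pair, by

$$\mathcal U[J,\xi]=Q[J]+m^2\Big(\|J\|^2-\|\mathrm{tr}J\|^2-4\,\mathrm{Re}\langle\xi,\mathrm{div}(J-g\,\mathrm{tr}J)\rangle+\|d\xi\|^2+4|\Lambda|\,\|\xi\|^2\Big).\tag{5.12}$$

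Since $\mathrm{Re}\,\Omega>0$, the ratio $\Omega/\bar\Omega$ is not a negative number. Therefore $\mathcal U\ge0$ forces the bracket in (5.11) to vanish.

For $m>0$ this gives $J=\hat w=\alpha=0$, hence $\xi=w=0$ and $H=0$. For $m=0$ it gives $J=0$. The trace of (5.9) then yields $(\Delta+\Lambda)(Nn)=0$, so $n=0$ and $H$ is pure gauge.

### 5.2 The potential energy

We now bound $\mathcal U$ from below. To each pair we associate

$$\Sigma=2\mathcal EJ+m^2(P-g\,\mathrm{tr}P),\qquad P=J+\mathcal L_\xi g.$$

The constraint states that $\Sigma_{00}=0$. For any pair with the fall-off in (5.8), the linearised Gauss equation of the surfaces $\rho=\mathrm{const}$ gives

$$N\Sigma_{\rho\rho}=\kappa\big(\partial_\rho J^A{}_A-2m^2\xi_\rho\big)+\mathcal O(\rho^\varepsilon).\tag{5.13}$$

Let $\nu$ be the Neumann solution of $(\Delta+\Lambda)\nu=\frac12N\,\delta R[J]$. Let $\zeta$ be a spatial vector of bounded support, with $\zeta_\rho=-\nu|_{\rho=0}/\kappa$ and $\zeta_A=-\rho\,\partial_A\zeta_\rho$ near the horizon. Then

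$$J_*=\mathcal L_\zeta g+\frac{2\nu}Ne^0e^0$$

is $\mathcal O(\rho^\varepsilon)$ at the horizon and $O(r^{1-\delta})$ at infinity. Since $\delta R[J_*]=-2(\Delta+\Lambda)\nu/N$, we have $\delta R[J+J_*]=0$. The pair $(J_*,-\zeta)$ also satisfies $\Sigma_{00}=0$.

Consider the $\mathcal U$-product of $(J_*,-\zeta)$ with any pair that has $\Sigma_{00}=0$ and the same fall-off. It is a pure boundary term:

$$\langle J_*,\Sigma\rangle+2\langle\zeta,\mathrm{div}\,\Sigma\rangle=-2\lim_{\rho\to0}\oint\bar\zeta_\rho\,N\Sigma_{\rho\rho}.\tag{5.14}$$

For the pair $(J,\xi)$, this vanishes by (5.8) and (5.13). For $(J_*,-\zeta)$ itself, it equals

$$-4\kappa\Big(\frac L{r_h^2}+\frac{2\kappa}{r_h}+m^2\Big)\oint|\zeta_\rho|^2\le0.$$

Hence $\mathcal U[J,\xi]\ge\mathcal U[J+J_*,\,\xi-\zeta]$.

The tensor $\tilde J=J+J_*$ lies in $H^1$. It obeys $\delta R[\tilde J]=0$ weakly across $\rho=0$ as well, because a surface of codimension two has zero capacity. As $\Lambda<0$, there is a unique $\tilde\zeta\in H^2$ with

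$$(\nabla^2+\Lambda)\tilde\zeta=\mathrm{div}\tilde J-\tfrac12\nabla\mathrm{tr}\tilde J.$$

The tensor $T=\tilde J-\mathcal L_{\tilde\zeta}g$ is in de Donder gauge, where $\delta R[T]=0$ reads $(\nabla^2+2\Lambda)\,\mathrm{tr}\,T=0$. Thus $T$ is TT.

Integration by parts shows that (5.12) is unchanged when $\mathcal L_{\tilde\zeta}g$ is subtracted from its first argument and $\tilde\zeta$ is added to the second. Dropping the non-negative vector terms, we obtain

$$\mathcal U[J,\xi]\ge Q[T]+m^2\|T\|^2,\tag{5.15}$$

where $T\in H^1$ is a static TT tensor with the same $\ell$ as the mode.

### 5.3 The non-spherical sector

Define $Q_m[h]=Q[h]+m^2(\|h\|^2-\|\mathrm{tr}\,h\|^2)$. The conformal directions are negative [17]:

$$Q_m[2ug]=-24\|\nabla u\|^2-(32|\Lambda|+48m^2)\|u\|^2.$$

They are also $Q_m$-orthogonal to TT tensors. Therefore $\sup_uQ_m[h+2ug]$ is a continuous function of $h\in H^1$, and for $h=T$ it equals the right-hand side of (5.15).

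Suppose that this quantity is negative. By continuity, it is negative for some smooth $h$ of compact support. We add to $h$ the term $2ug$ that enforces

$$(2\mathcal Eh)_{00}=m^2q^{ij}h_{ij}.\tag{5.16}$$

This requires inverting $\Delta+\Lambda-\frac32m^2$ with a Neumann condition, which gives a smooth $u=O(r^{-3})$. We thus obtain a smooth tensor that obeys (5.16), is purely conformal at large $r$, and has $Q_m<0$.

Appendix A shows that for $m=0$ and $\ell\ge1$ no such tensor exists, because $Q$ is then a sum of squares. Hence $Q[T]\ge0$ for all $\ell\ge1$. By (5.11) and (5.15), *there is no non-spherical growing mode for any $m\ge0$ and any $r_h$*.

For $\ell=0$, the same appendix gives $Q\ge0$ when $|\Lambda|r_h^2\ge1$, so $m_c=0$ in that range.

The argument for $\ell\ge1$ also applies when $\Lambda=0$, to modes that decay faster than any power of $r$. The functions $\alpha$, $\nu$ and $u$ are then $O(r^{-\ell-1})$, and so square-integrable. The vector $\tilde\zeta$ is found in the completion under $\|\nabla\tilde\zeta\|$, and Hardy's inequality justifies its integrations by parts. At the end of Sec. 5.1, $J=0$ and the second of Eqs. (5.3) give $w=0$, whence $\alpha=0$. Thus the massive gravitons of the flat strings of [3,8] have no non-spherical growing modes either.

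### 5.4 The spherical sector

For $m=0$, Birkhoff's theorem excludes spherical growing modes. For $m\ge m_c$, they are excluded by (5.2), (5.11) and (5.15).

It remains to treat $0<m<m_c$. From here on, a prime denotes $\partial_r$. We set

$$\tilde m^2=m^2+\tfrac23|\Lambda|,\qquad W=2M+\tilde m^2r^3,\qquad p=\frac{r^2F}{W^2},\qquad\mathcal V=\frac{m^2r^2(W-6M)}{W^3}.$$

Section 5.3 provides a spherical tensor that obeys (5.16) and has $Q_m<0$. Appendix B expresses its energy through one bounded function $Z$:

$$Q_m=\frac{24\tilde m^2}{m^2}\,I_m[Z],\qquad I_m[Z]=\int_{r_h}^\infty\big(pZ'^2+\mathcal VZ^2\big)dr.\tag{5.17}$$

The corresponding master equation, whose Schrödinger form appears in the second paper of [13], is

$$-(pZ')'+\mathcal VZ=-\Omega^2\frac{r^2Z}{FW^2}.\tag{5.18}$$

In the tortoise coordinate $r_*$, this is a Schrödinger equation for $rZ/W$. Its potential vanishes exponentially at the horizon and tends to $+\infty$ at the boundary, so the essential spectrum is $[0,\infty)$.

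Cutting $Z$ off slowly as $r_*\to-\infty$ preserves $I_m<0$. As in [12], there is therefore a bound state with $\Omega>0$. Appendix B reconstructs a growing mode from it.

We can now bound $m_c$. Let $\lambda=|\Lambda|r_h^2<1$, and use units with $r_h=1$. Since $\mathcal V=\frac{m^2}{6\tilde m^2}(r/W)''$, the trial function $Z=1$ gives

$$I_m[1]=-\frac{m^2\,(1-\lambda-2m^2)}{6\tilde m^2\,W(1)^2}.$$

A growing mode thus exists whenever $0<2m^2<1-\lambda$, so $m_c^2\ge(1-\lambda)/2$.

For an upper bound, take $m^2=1-\lambda$, so that $W=2+\tilde m^2(r^3-1)$. The function

$$S=\frac{(1+\lambda)\,m^2(r^3-1)}{6W^2}$$

vanishes at both ends and obeys $\mathcal V+S'=m^4r^2(W-2)/(2W^3)$. Adding $(SZ^2)'$ to the integrand shows that $I_m\ge0$ if $\mathcal V+S'\ge S^2/p$, that is, if

$$6(3-\lambda)\Big(\frac3{r^2+r+1}+\lambda\Big)\ge(1+\lambda)^2\Big[3-\lambda+\frac{3+\lambda}{r^3}\Big].$$

We replace $3/(r^2+r+1)$ by the smaller quantity $r^{-3}$, which makes the inequality linear in $r^{-3}\in[0,1]$. At the two endpoints it reduces to $6\lambda\ge(1+\lambda)^2$ and $\lambda\le1$. Both hold for $1/3\le\lambda<1$, and there $m_c^2\le1-\lambda$.

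### 5.5 The stability criterion

We have shown that Eq. (4.5) has a growing mode if and only if $\ell=0$ and $0<m<m_c$. The threshold obeys

$$\begin{aligned}m_c&=0&&\text{for }|\Lambda|r_h^2\ge1,\\ m_c^2r_h^2&\ge\tfrac12(1-|\Lambda|r_h^2)&&\text{for }|\Lambda|r_h^2<1,\\ m_c^2r_h^2&\le1-|\Lambda|r_h^2&&\text{for }\tfrac13\le|\Lambda|r_h^2<1.\end{aligned}\tag{5.19}$$

If $m_1<m_c$, the spectrum of (4.4) meets the unstable interval. Superposing the modes $\psi_mH$ then gives a normalisable, exponentially growing perturbation of the string, for any $\gamma$. Together with Sec. 4.1, this proves our main result:

> *An admissible black string with $\gamma\ge0$ is mode stable if and only if $m_1\ge m_c$.*

Three consequences follow.

1. Both solutions of [5] have $m_1=0$. For $\gamma\ge0$, they are stable exactly when $|\Lambda|r_h^2\ge1$. The instability expected there occurs precisely when the specific heat of the black hole is negative.
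2. The solutions of Sec. 3 have $m_1^2=|\Lambda|/4$. They are stable for $|\Lambda|r_h^2\ge4/5$ and unstable for $|\Lambda|r_h^2<2/3$.
3. Suppose that any admissible string with a non-increasing warp factor and an infinite fifth dimension is stable at given $\Lambda$ and $r_h$. Then, by (4.9), so are the strings of Sec. 3.

## 6 Conclusions

A conformally coupled scalar field with the potential (3.2) supports exact black strings on a single anti-de Sitter brane of positive energy. They keep the regular scalar field, the localised energy-momentum tensor and the finite Planck mass of the solutions of [5]. Their warp factor levels off instead of vanishing, which removes the singularity at the boundary of the fifth dimension.

We have also reduced the mode stability of every admissible string with $\gamma\ge0$ to the comparison of two masses. The new solutions have the largest gap in their class, and they remain stable over a range of black holes with negative specific heat.

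Some limitations remain. The regularity holds in the Jordan frame, and the singularity at $r=0$ persists behind the horizon. Between $|\Lambda|r_h^2=2/3$ and $4/5$, the criterion is exact but we have not evaluated it in closed form. Decay of general perturbations and nonlinear stability are not addressed.

Finally, Eqs. (4.9) and (5.19) show that no choice of couplings stabilises a string of this class with $|\Lambda|r_h^2<2/3$. Smaller brane black holes must therefore be described by a different bulk geometry.

## Appendix A: The Static Quadratic Action

Let $h$ be real, smooth and static, equal to $2ug$ with $u=O(r^{-3})$ at large $r$. Along any smooth family of metrics tangent to $h$, $Q/4$ is the second-order term of $-\int\sqrt g\,(R-2\Lambda)$ per unit $\tau$. For static metrics, up to a term at infinity that vanishes at second order, this action equals

$$-\int N\sqrt q\,(R_q-2\Lambda)\,d^3x-2\kappa\,\mathrm{Area}(r_h).\tag{A.1}$$

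Here we set $m=0$, so that (5.16) states $\delta R_q=0$. A smooth gauge transformation of compact support brings $h$ to Regge-Wheeler form. Our reduction follows the method of Moncrief [18].

**Odd parity.** We may take $q=d\rho^2+r^2\omega_{AB}(d\theta^A+Y^Ad\rho)(d\theta^B+Y^Bd\rho)$ with $\hat D_AY^A=0$. Then $R_q-2\Lambda=-|\hat D_{(A}Y_{B)}|^2$, and $Q\ge0$.

**Even parity.** We take

$$Fe^{2n}d\tau^2+e^{2a}F^{-1}dr^2+\varrho^2d\omega^2,\qquad\varrho=re^K,$$

with $n$, $a$ and $K$ proportional to a normalised spherical harmonic. Define the mass function $\mathcal M=\varrho\,(1-\frac13\Lambda\varrho^2-Fe^{-2a}\varrho'^2)$. The following identity is exact:

$$\varrho'\varrho^2(R_q-2\Lambda)=2\mathcal M'-2\varrho'\big[\Delta_\omega(K+a)+|\nabla_\omega a|^2\big].\tag{A.2}$$

The first-order part of $\mathcal M$ is

$$\mu=r^2F'K-2rF\,\Gamma,\qquad\Gamma\equiv(rK)'-a,\tag{A.3}$$

and the constraint reads $\mu'=-L(K+a)$.

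Since $R_q-2\Lambda$ is of second order, we may replace the weight in (A.1) by $\varrho'\varrho^2$. Using $2\kappa r_h=1-\Lambda r_h^2$, we find

$$\frac Q4=-r_h(1+\Lambda r_h^2)K(r_h)^2+2L\int\big[a^2-(rK)'(K+a)\big]dr.\tag{A.4}$$

For $\ell=0$, this is non-negative when $|\Lambda|r_h^2\ge1$.

For $\ell\ge1$, set

$$j=L-2\ge0,\qquad\mathcal H=j+\frac{6M}r,\qquad E=\Gamma-K,\qquad X=\mu+LrK.$$

The constraint and (A.3) become $X'=LE$ and $r\mathcal HK=X+2rFE$. The integrand of (A.4) equals $-(rK^2)'+E^2+KE-rEK'$. Eliminating $K$ from the last two terms turns it into

$$-\Big(rK^2+\frac{rFE^2}{\mathcal H}\Big)'+\frac{jFE^2}{\mathcal H^2}+\frac\varpi{2L}(X^2)',\qquad\varpi=\frac{\mathcal H+j}{r\mathcal H^2},\qquad\varpi'=-\frac{2j^2}{r^2\mathcal H^3}.$$

At the horizon, $\varpi X^2=r_h(2L-1-\Lambda r_h^2)K^2$. All horizon terms therefore cancel, leaving

$$\frac Q4=\lim_{r\to\infty}\varpi X^2+2j\int\Big[\frac{LFE^2}{\mathcal H^2}+\frac{jX^2}{r^2\mathcal H^3}\Big]dr\ \ge0.\tag{A.5}$$

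## Appendix B: The Spherical Master Equation

**The energy.** For $\ell=0$ and $m>0$, the constraint (5.16) is $\mu'=-m^2r^2(a+2K)$. Define $Z=\mu+m^2r^3K$. Since $W=r^2F'+m^2r^3$, the constraint and (A.3) are equivalent to

$$\Gamma=\frac{Z'}{m^2r^2},\qquad K=\frac{Z+2rF\Gamma}W.\tag{B.1}$$

Equations (A.1) and (A.2) now give the first term of (A.4) plus $-2\int(n-\Gamma)\mu'\,dr$. The mass term adds $-2m^2\int r^2[n(a+2K)+2aK+K^2]\,dr$. The function $n$ cancels, and after eliminating $a$ we have

$$\frac{Q_m}4=r_h(2m^2r_h^2-1-\Lambda r_h^2)K(r_h)^2+2m^2\int r^2\big[\Gamma^2-\Gamma(rK)'\big]dr.$$

We insert (B.1) and integrate by parts. The second term becomes

$$(r/W)'Z^2\big|_{r_h}+\int\Big[\frac{6\tilde m^2}{m^2}\,pZ'^2+(r/W)''Z^2\Big]dr.$$

The two horizon terms cancel, which gives (5.17).

**The growing mode.** Let $Z$ be a bound state of (5.18). We define $\Gamma$ and $K$ by (B.1), $a$ and $\mu$ by (A.3), and $n=-a-2K$. We then take

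$$\big(H^t{}_t,\ H^r{}_r,\ H^\theta{}_\theta,\ H^r{}_t\big)=2e^{\Omega t}\Big(n,\ a,\ K,\ -\frac{\Omega\mu}{m^2r^2}\Big).$$

Write $\mathcal R=\mathcal EH+\frac12m^2H$ and $C=\mathrm{div}H$, and omit the factor $e^{\Omega t}$. The components $\mathcal R^t{}_t=m^2n-\mu'/r^2$ and $\mathcal R^r{}_t=\Omega\mu/r^2+\frac12m^2H^r{}_t$ vanish by construction. Moreover,

$$\frac r{2F}\mathcal R^r{}_r=(n-\Gamma)'-\frac{\Omega^2}{F^2}\Big(rK+\frac{2\mu}{m^2r^2}\Big)+\frac{m^2r}F(a+K),$$

$$\frac12C_r=\frac{\Omega^2\mu}{m^2r^2F^2}+a'+\frac2r(a-K)+\frac{F'}F(a+K).$$

The sum of these two expressions vanishes by (5.18), so $\mathcal R^r{}_r=-C^r/r$.

We also have the identities $\mathrm{div}\,\mathcal R=\frac12m^2C$ and $\mathrm{tr}\,\mathcal R=-\nabla\!\cdot\!C$. The time component of the first gives $C_t=0$. Its radial component, with $\mathcal R^\theta{}_\theta$ eliminated through the trace, gives $(F'/r+m^2)C^r=0$. Hence $C=0$ and $\mathcal R=0$, so $H$ solves (4.5).

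At infinity, $Z\sim r^{3-s}$ with $s=\frac32+\sqrt{\frac94+3m^2/|\Lambda|}>3$. The orthonormal components of $H$ are therefore $O(r^{-s})$.

At the horizon, $e^{\Omega t}Z$ is $e^{\Omega v}$ times a smooth function of $r$. In ingoing coordinates, $K$ and $\mu$ are then smooth. So are $H^r{}_v$, $H^v{}_v=2\partial_r\mu/(m^2r^2)$ and, by tracelessness, $H^r{}_r$. Finally, $C_r=0$ expresses $(\Omega+F'/2)H^v{}_r$ through these components. The mode is thus smooth on the future horizon.
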